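\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bT}{\mathbb{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\DotA}{\dot{\mathcal{A}}}
\newcommand{\DotH}{\dot{H}}
\newcommand{\uin}{u_{\mathrm{in}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}

\title[Stationary singular solutions]{A short construction of stationary singular solutions to the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

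\begin{abstract}
    We give an elementary proof of a theorem of Cheskidov and Hou: on the torus, for any power of the Laplacian, stationary singular solutions to the Navier-Stokes equations are dense among solenoidal fields in $L^p$, $p<2$, and in every Besov space of negative regularity. The failure of unconditional uniqueness of mild solutions follows. Each perturbation is a finite sum of plane waves whose amplitudes are affine in the Reynolds stress, and one passage to the limit in this finite sum replaces the usual error estimates.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $d \ge 2$ and $\alpha>0$. We study the system
\begin{equation*}
    \label{e:NSEa}
    \tag{NSE${}^{\alpha}$}
    \begin{cases}
        \partial_t u + \Div(u \otimes u) + (-\Delta)^\alpha u + \nabla p = 0 \\
        \Div u = 0 \\
        u(0)=\uin
    \end{cases}
\end{equation*}
on $\bT^d=\bR^d/\bZ^d$. The case $\alpha=1$ gives the Navier-Stokes equations. Write $S(t):=e^{-t(-\Delta)^\alpha}$ and let $\bP$ be the Leray projection. A \emph{mild solution} is a solution, in the sense of distributions, of
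\[ u(t) = S(t)\uin - B(u,u)(t), \qquad B(u,v)(t) := \int_0^t S(t-\tau) \bP \Div(u \otimes v)(\tau)\, d\tau. \]
As in \cite{CH}, the tensor $u \otimes u$ is understood as a paraproduct, see Definition \ref{def:sing}.

Mild solutions are unique in $C([0,T];L^p)$ when $p>d$, by Fabes, Jones and Rivi\`ere \cite{FJR}, and when $p=d \ge 3$, by Furioli, Lemari\'e-Rieusset and Terraneo \cite{FLT}. The fixed-point method of Kato \cite{Kato} also yields solutions for data of negative regularity, as far as the space $\mathrm{BMO}^{-1}$ of Koch and Tataru \cite{KT}. There, however, it gives uniqueness only in an auxiliary class. Cheskidov and Hou \cite{CH} showed that without such a class, uniqueness fails in every Besov space of negative regularity, even a subcritical one. They derived this from the density of stationary singular solutions. The aim of this paper is to give a short and self-contained proof of both results.

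\subsection{Failure of unconditional uniqueness}
Fix a radial function $\chi \in C_c^\infty(B(0,1))$ with $\chi=1$ on $B(0,9/10)$. For $N=1,2,4,\dots$, let $P_{\le N}$ be the Fourier multiplier with symbol $\chi(m/N)$. Set $P_1:=P_{\le 1}$ and $P_N:=P_{\le N}-P_{\le N/2}$ for $N \ge 2$. The Besov norm $\|f\|_{B^{-\theta}_{q,r}}$ is the $\ell^r$-norm of the sequence $(N^{-\theta}\|P_Nf\|_{L^q})_N$. Throughout, $X$ stands for any one of the spaces
\begin{equation}
    \label{e:X}
    L^p(\bT^d), \quad 1 \le p<2, \qquad \text{or} \qquad B^{-\theta}_{q,r}(\bT^d), \quad \theta>0, \quad q,r \in [1,\infty],
\end{equation}
and $\bP X$ is the subspace of real divergence-free vector fields of mean zero.

\begin{theorem}[Failure of unconditional uniqueness]
    \label{thm:nonunique}
    Let $d \ge 2$, $\alpha>1/2$, and let $X$ be as in \eqref{e:X}. For every $\uin$ in a dense subset of $\bP X$ (weak*-dense if $r=\infty$), there are $T>0$ and two mild solutions $u,v \in C([0,T];X)$ to \eqref{e:NSEa} with initial data $\uin$ such that $u(t) \ne v(t)$ for all $t \in (0,T]$.
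\end{theorem}

This theorem is due to \cite{CH}, where the case $X=L^p$ is stated for $\alpha>(d+2)/4$. Our argument does not need that restriction.

\subsection{Stationary singular solutions}
One of the two solutions in Theorem \ref{thm:nonunique} is independent of time. It solves
\begin{equation*}
    \label{e:NS}
    \tag{NS${}^\alpha$}
    \Div(u \otimes u) + (-\Delta)^\alpha u + \nabla p = 0, \qquad \Div u = 0, \qquad \hat u(0)=0
\end{equation*}
in the following sense, taken from \cite{ABGN,CH}. Here $\DotH^{-s}$ is the space of distributions modulo constants with norm $(\sum_{m \ne 0}|m|^{-2s}|\hat f(m)|^2)^{1/2}$.

\begin{definition}[Singular solutions]
    \label{def:sing}
    Let $u \in \mathscr{D}'(\bT^d;\bR^d)$ and $s>0$. If
    \begin{equation}
        \label{e:para}
        \sum_{N,M} \|P_Nu \otimes P_Mu\|_{\DotH^{-s}}<\infty,
    \end{equation}
    then $u \otimes u:=\sum_{N,M}P_Nu \otimes P_Mu$ is called a \emph{paraproduct in $\DotH^{-s}$}. A \emph{singular solution} to \eqref{e:NS} is a divergence-free $u$ of mean zero that satisfies \eqref{e:para} for some $s>0$ and
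    \begin{equation}
        \label{e:weak}
        -\langle u \otimes u,\nabla\varphi \rangle + \langle u,(-\Delta)^\alpha\varphi \rangle = 0 \quad \text{for all divergence-free } \varphi \in C^\infty(\bT^d;\bR^d).
    \end{equation}
\end{definition}

We shall work with two quantities that involve only the size of the Fourier coefficients. For $\theta,s>0$, let
\[ \|f\|_{\DotA^{-\theta}} := \sum_{m \ne 0}\frac{|\hat f(m)|}{|m|^{\theta}}, \qquad Q_s(f) := \sum_{m+m' \ne 0}\frac{|\hat f(m)|\,|\hat f(m')|}{|m+m'|^{s}}. \]
The first controls the Besov norms and the second controls the sum in \eqref{e:para}, see Lemma \ref{lemma:abs}.

\begin{theorem}[Density of stationary singular solutions]
    \label{thm:main}
    Let $d \ge 2$, $\alpha>0$, and let $X$ be as in \eqref{e:X}. The singular solutions to \eqref{e:NS} with
    \begin{equation}
        \label{e:class}
        u \in \bigcap_{1 \le \tilde p<2}L^{\tilde p}(\bT^d) \cap \bigcap_{\substack{\tilde\theta>0 \\ \tilde q,\tilde r \in [1,\infty]}}B^{-\tilde\theta}_{\tilde q,\tilde r}(\bT^d)
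    \end{equation}
    form a dense subset of $\bP X$ (weak*-dense if $r=\infty$). Given $s>\max\{0,2\alpha-1\}$, this remains true if one also requires that
    \begin{equation}
        \label{e:extra}
        u \notin L^2(\bT^d), \qquad Q_s(u)<\infty, \qquad \|u\|_{\DotA^{-\tilde\theta}}<\infty \quad \text{for all } \tilde\theta>0.
    \end{equation}
\end{theorem}

The first assertion is the main theorem of \cite{CH}, and \eqref{e:extra} is a by-product of our proof. We do not revisit the other results of \cite{CH}, which concern $L^2$ solutions, well-posedness, and arbitrary (sub-)critical data.

Solutions below $L^2$ with a renormalized nonlinearity go back to Christ \cite{ChristNLS,ChristNS}. For $d=2$ and $\alpha=1$, stationary ones were found by Lemari\'e-Rieusset \cite{LR} in $H^{-1} \cap \mathrm{BMO}^{-1}$. He also observed that they cause non-uniqueness for the Cauchy problem. Ashkarian, Bhargava, Gismondi and Novack \cite{ABGN} used intermittency to reach $L^{2-\epsilon} \cap \DotH^{-\epsilon}(\bT^2)$, and noted that their method gives density. Shortly before \cite{CH}, Fujii \cite{Fujii} constructed stationary solutions in critical Besov spaces for $d \ge 3$, by combining Nash's geometric lemma, a multi-scale profile and a fixed-point argument. He points out that on the torus his construction covers all negative regularity indices. For later developments, see Zhao \cite{Zhao} on finite-energy solutions in dimension three, and \cite{Pathak,GMPR,QZ,Radu,LQZ} on other equations.

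\subsection{The method and its sources}
The perturbation in \cite[Sections 6--8]{CH} consists of modulated Mikado flows, with amplitudes given by the geometric lemma. Two correctors and an arithmetic lemma make it divergence-free and confine it to one dyadic shell. Five error terms are then estimated in terms of four linked parameters. We keep the outer iteration of \cite{ABGN,CH}. To cancel a stress $R=\sum_k r_k\, k \otimes k$, we use instead
\begin{equation}
    \label{e:w-intro}
    w = \bP \sum_{k} \Big( K-\frac{r_k(x)}{2K} \Big)\, \phi(\lambda k^\perp \cdot x)\, k,
\end{equation}
where $\phi$ is a trigonometric polynomial of one variable. Three observations make this sufficient.

\begin{enumerate}[label=(\arabic*),leftmargin=*]
    \item \emph{The amplitudes can be affine in the stress.} Modulo constants, $(K-r/2K)^2$ tends to $-r$ as $K \to \infty$, whatever the sign of $r$. So we need no geometric lemma and no square root, and every iterate is a trigonometric polynomial without truncation.

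    \item \emph{The profile can be fixed before the frequency.} After $K$, we choose $\phi$ to make $w$ small in $L^p$. From then on $w$ consists of a fixed number of plane waves with bounded coefficients. As $\lambda \to \infty$, each unwanted interaction moves to infinite frequency and so vanishes in every negative norm. No rates have to be compared.

    \item \emph{No dyadic localization is needed.} It is enough to bound $Q_s$, and this bound comes from the same finite sum that cancels the stress.
\end{enumerate}

The principle in (2), that finitely many modes of bounded size may be sent to infinity, is Christ's \cite{ChristNLS}. Choosing the parameters one after another goes back to Nash \cite{Nash}. The shear flows in \eqref{e:w-intro} are a one-variable version of the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DS}. Their smallness in $L^p$ is the intermittency of Buckmaster and Vicol \cite{BV}, used as in \cite{ABGN}. Defining the nonlinearity by an absolutely convergent double Fourier series, as in (3), is due to Lemari\'e-Rieusset \cite{LR}, and was developed for dispersive equations by Gismondi, Ma, Pathak and Radu \cite{GMPR}.

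The closest scheme is that of Radu \cite{Radu} for the KP equations. It uses weighted Wiener norms, the analogue of $Q_s$, and trigonometric polynomial profiles. There the profile depends on $\lambda$, and the amplitude is a Fourier truncation of $(K^2-r)^{1/2}$. Our amplitude consists of the first two terms of the binomial series of that square root. Our contribution is observation (1) and its combination with (2) and (3).

\subsection{Notation}
We write $E_m(x):=e^{2\pi i m \cdot x}$ for $m \in \bZ^d$, and $e_1,\dots,e_d$ for the standard basis of $\bR^d$. Vectors and matrices carry the Euclidean norm, so that $|a \otimes b|=|a||b|$. The Wiener algebra $\cA \subset L^\infty$ has norm $\|f\|_{\cA}:=\sum_m|\hat f(m)|$. We denote by $\cT$ the space of $\bR^d$-valued trigonometric polynomials on $\bT^d$ that are divergence-free and of mean zero. The letters $N$ and $M$ are reserved for powers of $2$. From now on we fix
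\[ s>\max\{0,2\alpha-1\}, \qquad Q:=Q_s. \]

\subsection{Organization}
Section \ref{sec:mild} contains the elementary facts on products and mild solutions that we need. The iteration step, Proposition \ref{prop:iteration}, is stated in Section \ref{sec:iteration}. Both theorems are deduced from it in Section \ref{sec:pf-thms}, and it is proved in Section \ref{sec:convex}.

\section{Products and mild solutions}
\label{sec:mild}

Of the two statements in this section, only the first is used for Theorem \ref{thm:main}.

\begin{lemma}[Absolute convergence]
    \label{lemma:abs}
    Let $u \in \mathscr{D}'(\bT^d;\bR^d)$ have mean zero.
    \begin{enumerate}[label=\normalfont(\roman*)]
        \item For $\theta>0$ and $q,r \in [1,\infty]$, one has $\|u\|_{B^{-\theta}_{q,r}} \lesssim \|u\|_{\DotA^{-\theta}}$.
        \item If $Q(u)<\infty$, then \eqref{e:para} holds, and the paraproduct is the sum of the absolutely convergent series
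        \begin{equation}
            \label{e:series}
            u \otimes u = \sum_{m+m' \ne 0}\hat u(m) \otimes \hat u(m')\, E_{m+m'} \quad \text{in } \DotH^{-s}.
        \end{equation}
    \end{enumerate}
\end{lemma}

\begin{proof}
    The symbols $\chi_N$ of $P_N$ satisfy $\sum_N\chi_N=1$, $\sum_N|\chi_N| \lesssim 1$, and $\chi_N(m)=0$ for $|m|>N$. Hence
    \[ \|u\|_{B^{-\theta}_{q,r}} \le \sum_N N^{-\theta}\sum_{m \ne 0}|\chi_N(m)||\hat u(m)| \lesssim \|u\|_{\DotA^{-\theta}}. \]
    For (ii), consider the terms $\chi_N(m)\chi_M(m')\,\hat u(m) \otimes \hat u(m')\,E_{m+m'}$ with $m+m' \ne 0$. The sum of their $\DotH^{-s}$-norms over $N,M,m,m'$ is $\lesssim Q(u)$. Summing first in $m,m'$ gives \eqref{e:para} and the paraproduct. Summing first in $N,M$ gives the series in \eqref{e:series}.
\end{proof}

The second solution in Theorem \ref{thm:nonunique} comes from Kato's argument \cite{Kato}, carried out in the Wiener algebra.

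\begin{prop}[Local existence]
    \label{prop:local}
    Let $\alpha>1/2$. Let $\uin \in \bP X$ satisfy $\|\uin\|_{\DotA^{-\tilde\theta}}<\infty$ for all $\tilde\theta>0$. Then there are $T>0$ and a mild solution $v \in C([0,T];X)$ to \eqref{e:NSEa} such that $v(t) \in \cA$ for all $t \in (0,T]$.
\end{prop}

\begin{proof}
    Let $\kappa:=\frac13(1-\frac1{2\alpha})>0$. Since $|m|^\beta e^{-t(2\pi|m|)^{2\alpha}} \lesssim t^{-\beta/2\alpha}$ for each $\beta>0$, we have
    \[ \|S(t)\uin\|_{\cA} \lesssim t^{-\kappa}\|\uin\|_{\DotA^{-2\alpha\kappa}}, \qquad \|S(t)\bP\Div(f \otimes g)\|_{\cA} \lesssim t^{-\frac1{2\alpha}}\|f\|_{\cA}\|g\|_{\cA}. \]
    Let $Y$ be the Banach space of real vector fields $v \in C((0,T];\cA)$ with finite norm $\|v\|_Y:=\sup_t t^\kappa\|v(t)\|_{\cA}$. For $v,v' \in Y$,
    \[ \|B(v,v')(t)\|_{\cA} \lesssim \|v\|_Y\|v'\|_Y\int_0^t(t-\tau)^{-\frac1{2\alpha}}\tau^{-2\kappa}\,d\tau \lesssim t^{\kappa}\|v\|_Y\|v'\|_Y. \]
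    This bound, and dominated convergence after the substitution $\tau=t\sigma$, show that $B(v,v')$ belongs to $C([0,T];\cA)$ and vanishes at $t=0$. Moreover, $B$ has norm $O(T^{2\kappa})$ on $Y \times Y$. For small $T$, the contraction principle gives $v \in Y$ with $v=S(\cdot)\uin-B(v,v)$. As $Q(v(t)) \le \|v(t)\|_{\cA}^2$, Lemma \ref{lemma:abs} shows that the pointwise product used here agrees with the paraproduct modulo constants. So $v$ is a mild solution.

    Since $\cA$ embeds into $X$, it remains to check that $S(\cdot)\uin \in C([0,T];X)$. For $X=B^{-\theta}_{q,r}$, use dominated convergence in $\DotA^{-\theta}$ and Lemma \ref{lemma:abs}. For $X=L^p$, recall that the kernel $G$ of $e^{-(-\Delta)^\alpha}$ on $\bR^d$ satisfies $|G(x)| \lesssim (1+|x|)^{-d-2\alpha}$, see \cite[Lemma 2.1]{MYZ}. Thus $S(t)\uin=\int_{\bR^d}G(y)\,\uin(\cdot-t^{1/2\alpha}y)\,dy$ is continuous in $L^p$, by continuity of translations.
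\end{proof}

\section{Iterative procedure}
\label{sec:iteration}

For $u \in \cT$, define the \emph{Reynolds stress}
\[ R(u) := u \otimes u + Lu, \qquad (Lu)_{i,j} := -(-\Delta)^{\alpha-1}(\partial_iu_j+\partial_ju_i). \]
This is a trigonometric polynomial with values in the real symmetric matrices. Since $\Div u=0$, it satisfies
\begin{equation}
    \label{e:NSR}
    \Div(u \otimes u)+(-\Delta)^\alpha u = \Div R(u).
\end{equation}
Our goal is therefore to make $R(u)$ small modulo constants.

\begin{prop}[Main iteration]
    \label{prop:iteration}
    There is a constant $C$, depending only on $d$, with the following property. For any $u \in \cT$, $1 \le p<2$ and $\theta,\delta>0$, there exists $w \in \cT$ such that
    \begin{enumerate}[label=\normalfont(\roman*)]
        \item \label{item:small} $\|w\|_{L^p}<\delta$ and $\|w\|_{\DotA^{-\theta}}<\delta$;
        \item \label{item:stress} $\|R(u+w)\|_{\DotA^{-s}}<\delta$;
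        \item \label{item:Q} $Q(u+w)<Q(u)+C\|R(u)\|_{\DotA^{-s}}+\delta$;
        \item \label{item:supp} $\supp\hat w \cap \supp\hat u=\emptyset$ and $\|w\|_{L^2}>1$.
    \end{enumerate}
\end{prop}

\section{Proofs of Main Theorems}
\label{sec:pf-thms}

\subsection{Proof of Theorem \ref{thm:main} admitting Proposition \ref{prop:iteration}}
If $f \in \bP X$, then $P_{\le N}f \in \cT$ converges to $f$ in $X$ (weak* if $r=\infty$). By Lemma \ref{lemma:abs}, it is thus enough to prove the following. Given $u_0 \in \cT$, $1 \le p<2$ and $\theta,\epsilon>0$, there is a singular solution $u$ satisfying \eqref{e:class}, \eqref{e:extra}, and
\begin{equation}
    \label{e:close}
    \|u-u_0\|_{L^p} \le \epsilon, \qquad \|u-u_0\|_{\DotA^{-\theta}} \le \epsilon.
\end{equation}

For $n \ge 1$, let $u_n:=u_{n-1}+w_n$, where $w_n$ is given by Proposition \ref{prop:iteration} for $u_{n-1}$ and the parameters
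\[ p_n:=2-\frac{2-p}{n}, \qquad \theta_n:=\frac{\theta}{n}, \qquad \delta_n:=2^{-n}\epsilon. \]
The norms of $L^{p_n}$ and $\DotA^{-\theta_n}$ increase with $n$. So by \ref{item:small}, the series $u:=u_0+\sum_{n \ge 1}w_n$ converges in $L^{\tilde p}$ for all $1 \le \tilde p<2$ and in $\DotA^{-\tilde\theta}$ for all $\tilde\theta>0$, and \eqref{e:close} holds. The sum is real, divergence-free and of mean zero, and Lemma \ref{lemma:abs} gives \eqref{e:class}.

By \ref{item:supp}, the fields $u_0,w_1,w_2,\dots$ have pairwise disjoint Fourier supports, and $u \notin L^2$ by Parseval's identity. In particular, $\hat u_n$ is the restriction of $\hat u$ to a finite set, and these sets increase to $\supp\hat u$. Monotone convergence, \ref{item:stress} and \ref{item:Q} give
\[ Q(u)=\lim_{n \to \infty}Q(u_n) \le Q(u_0)+C\|R(u_0)\|_{\DotA^{-s}}+(C+1)\epsilon<\infty. \]
This completes \eqref{e:extra}. By Lemma \ref{lemma:abs}, $u \otimes u$ is a paraproduct in $\DotH^{-s}$. Modulo constants, the tensors $u_n \otimes u_n$ are partial sums that exhaust the series \eqref{e:series}, so they converge to $u \otimes u$ in $\DotH^{-s}$. Finally, $\Div R(u_n) \to 0$ in $\mathscr{D}'$ by \ref{item:stress}. Passing to the limit in \eqref{e:NSR} for $u_n$, we obtain
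\[ \Div(u \otimes u)+(-\Delta)^\alpha u=0 \quad \text{in } \mathscr{D}'(\bT^d), \]
which implies \eqref{e:weak}. \qed

\subsection{Proof of Theorem \ref{thm:nonunique}}
Let $\uin$ be a singular solution satisfying \eqref{e:class} and \eqref{e:extra}. By Theorem \ref{thm:main}, such data are dense in $\bP X$ (weak*-dense if $r=\infty$). Equation \eqref{e:weak} says that $\bP\Div(\uin \otimes \uin)=-(-\Delta)^\alpha\uin$. Hence the constant function $u(t):=\uin$ satisfies
\[ B(u,u)(t)=-\int_0^tS(t-\tau)(-\Delta)^\alpha\uin\,d\tau=S(t)\uin-\uin, \]
as one checks on each Fourier mode. So $u$ is a mild solution. Proposition \ref{prop:local} gives another one, $v \in C([0,T];X)$. For every $t \in (0,T]$ we have $v(t) \in \cA \subset L^2$, whereas $u(t) \notin L^2$. \qed

\section{Convex integration: proof of Proposition \ref{prop:iteration}}
\label{sec:convex}

Fix $u$, $p$, $\theta$ and $\delta$, and write $R:=R(u)$. We choose a number $K$, then a profile $\phi$, and then a frequency $\lambda$.

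\subsection{Amplitudes}
Let $\Lambda:=\{e_i:1 \le i \le d\} \cup \{e_i+e_j:1 \le i<j \le d\}$. Comparing entries, we see that
\[ R=\sum_{k \in \Lambda}r_k\,k \otimes k, \qquad \text{where} \quad r_{e_i+e_j}:=R_{i,j}, \quad r_{e_i}:=R_{i,i}-\sum_{j \ne i}R_{i,j}. \]
These formulas give $\sum_k|k|^2\|r_k\|_{\DotA^{-s}} \le C\|R\|_{\DotA^{-s}}$ with $C=C(d)$. For $K>0$, define the real trigonometric polynomials
\[ a_k:=K-\frac{r_k}{2K}. \]
They satisfy
\[ r_k+a_k^2=K^2+\frac{r_k^2}{4K^2}, \qquad Q(a_k) \le \|r_k\|_{\DotA^{-s}}+\frac{Q(r_k)}{4K^2}. \]
For the inequality, insert $|\hat a_k(m)| \le K\mathbf{1}_{m=0}+|\hat r_k(m)|/2K$ into the definition of $Q$. The term $K^2$ does not appear, because the pair $m=m'=0$ is excluded. The seminorm of $\DotA^{-s}$ also ignores the constant $K^2$. We can therefore fix $K$ so large that the tensor
\[ A:=\sum_{k \in \Lambda}a_k^2\,k \otimes k \]
and the amplitudes satisfy
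\begin{equation}
    \label{e:K}
    \|R+A\|_{\DotA^{-s}}<\delta, \qquad \sum_{k \in \Lambda}|k|^2Q(a_k)<C\|R\|_{\DotA^{-s}}+\delta, \qquad \int_{\bT^d}\operatorname{tr}A>1.
\end{equation}

\subsection{Shear flows}
Take a real function of mean zero in $L^p(\bT) \setminus L^2(\bT)$. Its Fej\'er means are bounded in $L^p$ and, by Parseval's identity, unbounded in $L^2$. Normalizing a suitable one, we fix a real trigonometric polynomial $\phi$ on $\bT$ with
\begin{equation}
    \label{e:phi}
    \hat\phi(0)=0, \qquad \sum_{n \in \bZ}|\hat\phi(n)|^2=1, \qquad \|\phi\|_{L^p}\sum_{k \in \Lambda}|k|\,\|a_k\|_{L^\infty}<\delta.
\end{equation}
To each $k \in \Lambda$ we attach an integer vector $k^\perp$ orthogonal to it:
\[ e_i^\perp:=e_{i+1} \quad (\text{with } e_{d+1}:=e_1), \qquad (e_i+e_j)^\perp:=e_i-e_j \quad (i<j). \]
No two of the vectors $k^\perp$ are parallel.

\subsection{Velocity perturbation}
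For a positive integer $\lambda$, set
\[ W(x):=\sum_{k \in \Lambda}a_k(x)\,\phi(\lambda k^\perp \cdot x)\,k, \qquad w:=\bP W. \]
We claim that $w$ has the required properties once $\lambda$ is large. All limits below are taken as $\lambda \to \infty$.

Let $J$ be the set of triples $j=(k,m,n) \in \Lambda \times \bZ^d \times \bZ$ with $\hat a_k(m)\hat\phi(n) \ne 0$. Then
\[ W=\sum_{j \in J}c_jE_{\xi_j}, \qquad c_j:=\hat a_k(m)\hat\phi(n)\,k, \qquad \xi_j:=m+\lambda nk^\perp. \]
The set $J$ is finite, and \emph{neither $J$ nor the coefficients $c_j$ depend on $\lambda$}. Since $n \ne 0$, we have
\begin{equation}
    \label{e:escape}
    |\xi_j| \to \infty \quad \text{for every } j \in J.
\end{equation}
In particular, for large $\lambda$ no $\xi_j$ vanishes, so $w \in \cT$ and
\[ w=\sum_{j \in J}b_jE_{\xi_j}, \qquad b_j:=c_j-\frac{c_j \cdot \xi_j}{|\xi_j|^2}\,\xi_j. \]
The vector $b_j$ is an orthogonal projection of $c_j$. Moreover, $c_j \cdot \xi_j=c_j \cdot m$ is independent of $\lambda$, because $k \cdot k^\perp=0$. Thus
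\begin{equation}
    \label{e:b}
    |b_j| \le |c_j|, \qquad b_j \to c_j.
\end{equation}

Call two triples $j=(k,m,n)$ and $j'=(k',m',n')$ \emph{resonant}, and write $j \sim j'$, if $k'=k$ and $n'=-n$. As the vectors $k^\perp$ are pairwise non-parallel, this is the only way to have $nk^\perp+n'(k')^\perp=0$. Therefore
\begin{equation}
    \label{e:res}
    \xi_j+\xi_{j'}=m+m' \quad \text{if } j \sim j', \qquad |\xi_j+\xi_{j'}| \to \infty \quad \text{otherwise}.
\end{equation}

\subsection{Estimates on the perturbation and the stress}
Every sum below has a fixed finite number of terms, so we may pass to the limit term by term.

\smallskip
\emph{Proof of \ref{item:small}.} By \eqref{e:escape} and \eqref{e:b},
\begin{equation}
    \label{e:w->0}
    \|w\|_{\DotA^{-\vartheta}} \le \sum_{j \in J}|\xi_j|^{-\vartheta}|c_j| \to 0 \quad \text{for every } \vartheta>0.
\end{equation}
The map $x \mapsto \lambda k^\perp \cdot x$ from $\bT^d$ to $\bT$ preserves Lebesgue measure. Hence
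\[ \|w\|_{L^p} \le \|W\|_{L^p}+\|w-W\|_{L^\infty} \le \|\phi\|_{L^p}\sum_{k \in \Lambda}|k|\,\|a_k\|_{L^\infty}+\sum_{j \in J}|b_j-c_j|. \]
By \eqref{e:phi} and \eqref{e:b}, this is less than $\delta$ for large $\lambda$.

\smallskip
\emph{Proof of \ref{item:stress}.} We have
\[ R(u+w)=R+w \otimes w+(u \otimes w+w \otimes u+Lw). \]
The expression in parentheses tends to zero in $\DotA^{-s}$. Indeed, $\|Lw\|_{\DotA^{-s}} \lesssim \|w\|_{\DotA^{-(s+1-2\alpha)}} \to 0$ by \eqref{e:w->0}, since $s+1-2\alpha>0$. The norm of each of the other two terms is at most
\[ \eta_\lambda:=\sum_{\ell \in \supp\hat u}\ \sum_{j \in J}|\ell+\xi_j|^{-s}|\hat u(\ell)|\,|c_j|, \]
and $\eta_\lambda \to 0$ by \eqref{e:escape}.

Next, expand $w \otimes w=\sum_{j,j'}b_j \otimes b_{j'}\,E_{\xi_j+\xi_{j'}}$. By \eqref{e:b} and \eqref{e:res}, the non-resonant terms tend to zero in $\DotA^{-s}$. Since $\phi$ is real, $\hat\phi(n)\hat\phi(-n)=|\hat\phi(n)|^2$, and we obtain
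\begin{equation}
    \label{e:ww}
    w \otimes w \to \sum_{j \sim j'}c_j \otimes c_{j'}\,E_{m+m'}=\sum_{n}|\hat\phi(n)|^2\sum_{k \in \Lambda}a_k^2\,k \otimes k=A \quad \text{in } \DotA^{-s}.
\end{equation}
So $\|R(u+w)\|_{\DotA^{-s}} \to \|R+A\|_{\DotA^{-s}}$, which is less than $\delta$ by \eqref{e:K}.

\smallskip
\emph{Proof of \ref{item:Q}.} We repeat the last computation with absolute values. The triangle inequality and $|b_j| \le |c_j|$ give
\[ Q(u+w) \le Q(u)+2\eta_\lambda+\sum_{\substack{j,j' \in J \\ \xi_j+\xi_{j'} \ne 0}}\frac{|c_j|\,|c_{j'}|}{|\xi_j+\xi_{j'}|^s}. \]
By \eqref{e:res}, the last sum converges to
\[ \sum_{\substack{j \sim j' \\ m+m' \ne 0}}\frac{|c_j|\,|c_{j'}|}{|m+m'|^s}=\sum_n|\hat\phi(n)|^2\sum_{k \in \Lambda}|k|^2Q(a_k). \]
By \eqref{e:K} and \eqref{e:phi}, this limit is less than $C\|R\|_{\DotA^{-s}}+\delta$.

\smallskip
\emph{Proof of \ref{item:supp}.} For large $\lambda$, no $\xi_j$ lies in the finite set $\supp\hat u$, and the non-resonant terms of $w \otimes w$ have mean zero. Thus the means also converge in \eqref{e:ww}. Taking traces and using \eqref{e:K}, we get $\|w\|_{L^2}^2 \to \int_{\bT^d}\operatorname{tr}A>1$.

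\smallskip
Hence \ref{item:small}--\ref{item:supp} hold for all sufficiently large $\lambda$, and Proposition \ref{prop:iteration} is proved. \qed

\end{document}
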